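\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\Ann}{{\rm Ann}}

\title[Non-rigid families of hypersurfaces]
{Syzygies, Griffiths-Yukawa couplings, and the largest non-rigid families of hypersurfaces}
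\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viehweg and Zuo proved that in the moduli stack $\sM_{d,n}$ of hypersurfaces of degree $d>n$ in $\BP^n$ the cyclic coverings of $\BP^{n-1}$ form a rigid sub-stack, whereas the sub-stack $\sM^{(2)}_{d,n}$ of twice iterated coverings deforms. For all but finitely many pairs $d>n\geq 4$ we show that \emph{every} subvariety of dimension larger than $\dim\sM^{(2)}_{d,n}$ is rigid. The non-rigid subvarieties of this dimension are given by sums $f(x_1,\ldots,x_{n-1})+g(y_1,y_2)$.

For all $d>n\geq 3$ we also determine the number of deformation parameters of the stacks of iterated coverings, and we bound the length of the Griffiths-Yukawa coupling of a non-rigid family. The bound is optimal for Calabi-Yau hypersurfaces.
\end{abstract}
\maketitle

\section*{Introduction}

We write $\sM_{d,n}$ for the moduli stack of non-singular complex hypersurfaces of degree $d$ in $\BP^n$, and $M_{d,n}$ for its coarse moduli scheme. The hypersurfaces whose rigidity we study will always satisfy $d>n\geq 3$. A \emph{product family} is a family $\sX\to S\times T$ in $\sM_{d,n}$, where $S$ and $T$ are connected quasi-projective manifolds of positive dimension, such that $S\times T\to M_{d,n}$ is generically finite. A family over $S$, with generically finite moduli map, is \emph{rigid} if it is not the restriction of a product family to some $S\times\{t_0\}$.

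In \cite{VZ} Viehweg and Zuo consider the sub-stacks $\sM^{(\nu)}_{d,n}$ of $\nu$ times iterated cyclic coverings, that is, of hypersurfaces with an equation
$$
f(x_1,\ldots,x_{n+1-\nu})+y_1^d+\cdots+y_\nu^d .
$$
They prove that a universal family for $\sM^{(1)}_{d,n}$ is rigid, and that one for $\sM^{(2)}_{d,n}$ has a deformation with $d-3$ parameters. It is the purpose of this article to show that the second example is the largest possible one, among all non-rigid families. Put
$$
D=\dim M^{(2)}_{d,n}=\binom{d+n-2}{d}-(n-1)^2 .
$$

\begin{theorem}[Sections \ref{large} and \ref{matrix}]\label{main}
There is an absolute constant $d_0$ with the following property. Assume that $d>n\geq 4$, and that either $d\geq d_0$, or $n\geq 64$ and $d\leq \frac14 n^{3/2}$. Then for every product family $\sX\to S\times T$ one has:
\begin{enumerate}
\item[(a)] $\dim S\leq D$.
\item[(b)] $\dim S+\dim T\leq D+d-3$. Equality forces the two dimensions to be $D$ and $d-3$.
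\item[(c)] If $\dim S=D$, then for general $t\in T$ there is a binary form $g_t$ such that the image of $S\times\{t\}$ in $M_{d,n}$ has the same closure as the locus of all non-singular hypersurfaces
$$
f(x_1,\ldots,x_{n-1})+g_t(y_1,y_2)=0 .
$$
\end{enumerate}
\end{theorem}

Both bounds are attained by the example of Viehweg and Zuo. The assumptions exclude only finitely many pairs $d>n\geq4$, and for $n\geq 64$ they cover the whole range $d<2n$, where the Griffiths-Yukawa coupling of $\sM^{(1)}_{d,n}$ degenerates. Since $\dim M^{(1)}_{d,n}>2D$, the rigidity of $\sM^{(1)}_{d,n}$ follows in all these cases from its dimension alone.

The rigidity theorems obtained after \cite{VZ} need information on the monodromy or on degenerations. By Chen, Hu, Sun and Zuo \cite{CHSZ}, and by Engel, Lin and Tayou \cite{ELT}, Hodge generic families are rigid, and the non-rigid ones lie, apart from some small cases, in an unspecified proper closed subset of $M_{d,n}$. Sun, Yu and Zuo \cite{SYZ} prove rigidity for Calabi-Yau families with certain singular fibres. Theorem \ref{main} has no assumption of this kind.

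The first step of the proof already determines how far the other sub-stacks $\sM^{(\nu)}_{d,n}$ deform.

\begin{theorem}[Section \ref{product}]\label{iterated}
Let $d>n\geq 3$ and $1\leq\nu\leq n-1$, and consider a universal family for $\sM^{(\nu)}_{d,n}$ over $S$. The largest dimension of a manifold $T$, for which it extends to a family over $S\times T$ with generically finite moduli map, is
$$
\binom{d+\nu-1}{d}-\nu^2 .
$$
\end{theorem}

For $\nu=1$ this is \cite{VZ}, Theorem 0.2, with a short proof. For $\nu\geq2$ it replaces the lower bound $[\frac{\nu}{2}](d-3)$ of \cite{VZ}, Theorem 0.3, by the exact value. For quintic threefolds the maximality of the corresponding product is discussed in \cite{CHSZ}.

Let $\varsigma$ be the length of the Griffiths-Yukawa coupling of a family, that is, the largest number of Kodaira-Spencer classes whose product acts non-trivially on $H^{n-1,0}$ of a general fibre. Viehweg and Zuo, Kov\'acs, and Liu, Todorov, Yau and Zuo observed that $\varsigma=n-1$ implies rigidity (see the introduction of \cite{VZ}). For hypersurfaces one can do better.

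\begin{theorem}[Section \ref{gorenstein}]\label{length}
For $d>n\geq3$ a non-rigid family satisfies
$$
\varsigma\leq n-\frac12-\frac{2n}{d}.
$$
In particular, if $3d<4n$, every family with $\varsigma\geq n-2$ is rigid.
\end{theorem}

The last statement applies to all Calabi-Yau hypersurfaces of dimension at least three. It is optimal, since for $3d<4n$ the non-rigid stack $\sM^{(2)}_{d,n}$ has length $n-3$ by \cite{VZ}, Theorem 0.1.

One would like to know that all non-rigid families are given by sums $f(x)+g(y)$, as conjectured by Zuo for $n=3$ (\cite{Zu}, Conjecture 2). We prove this only for the families of maximal dimension. We also leave open Theorem \ref{main} for the finitely many remaining pairs, which include the quintic threefolds.

The only input from Hodge theory is the tensor decomposition of variations of Hodge structures over a product, used for this purpose in \cite{VZ}. Zuo \cite{Zu} proposed to exploit the resulting decomposition of the Jacobian ring. We apply it to the syzygies between the Kodaira-Spencer classes of $S$. If $S$ is large, there are so many syzygies that a certain Gorenstein quotient of the Jacobian ring must come from a line. This step follows the pattern of the work of Green, Voisin and Otwinowska on Noether-Lefschetz loci (\cite{Gr3}, \cite{Vo1}, \cite{Ot}). The exact bound is then obtained from the matrix factorizations of Backelin, Herzog and Ulrich (\cite{BH}, \cite{HUB}).

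\section{The Jacobian ring over a product}\label{product}

Let $P$ be the homogeneous coordinate ring of $\BP^n$, let $F\in P_d$ define a non-singular hypersurface, and let $R=P/J$ be its Jacobian ring. It is a complete intersection of $n+1$ forms of degree $d-1$, hence Gorenstein with socle degree $\sigma=(n+1)(d-2)$. Kodaira-Spencer classes are elements of $R_d$. All ideals will be graded, and we identify ideals of $R$ with their preimages in $P$. We write $N_a(m)=\binom{m+a-1}{m}$ for the number of monomials of degree $m$ in $a$ variables.

\begin{proposition}\label{tensor}
Let $\sX\to S\times T$ be a family in $\sM_{d,n}$, and let $t_0\in T$. After replacing $S$ and $T$ by \'etale coverings of Zariski open subsets, the second one containing $t_0$, the Jacobian rings of the fibres decompose as graded vector spaces,
$$
R(s,t)\simeq\bigoplus_i V_i(s)\otimes W_i(t).
$$
Here $V_i$ and $W_i$ are graded Higgs bundles on $S$ and $T$, and the multiplication with the Kodaira-Spencer classes of $S$ and $T$ is given by their Higgs fields. In particular, as a graded module over the symmetric algebra of $T_sS$, the ring $R(s,t)$ does not depend on $t$.
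\end{proposition}

\begin{proof}
The family is the zero set of a section of $\sO(d)\otimes\sB$ on a projective bundle, for an invertible sheaf $\sB$ on $S\times T$. Choose $S$ and $T$ to be good neighbourhoods in the sense of Artin. Then every class in $H^2(S\times T,\mu_d)$ dies on a finite \'etale covering (\cite{SGA}, XI, Sections 3 and 4), and such a covering is dominated by a product of coverings. So we may assume that $\sB$ is a $d$-th power, and that the family $\sZ\to S\times T$ of $d$-fold cyclic coverings of $\BP^n$, ramified over $\sX$, exists (\cite{VZ}, Lemma 2.1).

Consider the primitive middle cohomology of $\sX$, and the $d-1$ non-trivial eigenspaces in the middle cohomology of $\sZ$. The fibres of their Higgs bundles are the $d$ spaces $\bigoplus_q R_{k+qd}$, for $0\leq k<d$. After rescaling the identifications, the Higgs field is the multiplication with the Kodaira-Spencer class (\cite{VZ}, Lemma 1.5, or \cite{Vo2}, Chapter 6). By \cite{De} each of these polarized complex variations of Hodge structures is a direct sum of irreducible ones. By \cite{VZ}, Proposition 3.3, an irreducible one is the exterior tensor product of variations on $S$ and on $T$.
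\end{proof}

\begin{definition}\label{split}
A pair of non-zero subspaces $K,K'\subset R_d$ is \emph{split}, if for each $0\neq v\in K'$ one is given a linear map $\Lambda_v:R\to R$ of degree $-d$, which commutes with the multiplication by $K$, and which satisfies $v\circ\Lambda_v\circ v=v$. An ideal of $R$ is \emph{stable} if it is preserved by all the $\Lambda_v$.
\end{definition}

At a general point of a product family the Kodaira-Spencer map is injective, and $K=T_sS$ and $K'=T_tT$ form a split pair. In fact, on each $W_i(t)$ one can choose a graded map $\Lambda_v$ with $v\Lambda_vv=v$.

Let $u_1,\ldots,u_\kappa$ be a basis of $K$. The \emph{syzygy ideal} $\fs\subset R$ is the span of all the coefficients $r_i$ in relations $\sum r_iu_i=0$ in $R$. It is a proper ideal, since the $u_i$ are linearly independent. As a graded vector space it only depends on the action of $K$ on $R$.

\begin{lemma}\label{stable}
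Let $(K,K')$ be a split pair, and let $0\neq v\in K'$.
\begin{enumerate}
\item[(a)] The ideal $\fs$ is stable, and so is $\Ann(w)$ for every product $w$ of elements of $K$.
\item[(b)] A proper stable ideal $\fa$ satisfies $\fa\cap K'=0$ and $(\fa:v)=\fa+\Ann(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds since $\Lambda_v$ commutes with $K$. The equation $v\Lambda_v(v)=v$ gives $\Lambda_v(v)=1$, hence $v\notin\fa$. If $vr\in\fa$, then $\Lambda_v(vr)\in\fa$, and $r-\Lambda_v(vr)\in\Ann(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iterated}]
The universal family has the equation $f_s(x)+g(y)$, with $g=\sum_1^\nu y_i^d$. For general $s$ one has $R=R^f\otimes R^g$ and $K=R^f_d$, where $R^f$ and $R^g$ are the Jacobian rings of $f_s$ and $g$. Deforming $g$ in a complement of its Jacobian ideal, one obtains a family over $S\times T$ with generically injective Kodaira-Spencer map, and with
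$$
\dim T=\dim R^g_d=N_\nu(d)-\nu^2 .
$$

We claim that $\fs$ contains all linear forms in $x$. Otherwise we can choose the coordinates $x_i$, and a functional on $R_1$ vanishing on $\fs_1$, with value $1$ on $x_1$ and $0$ on $x_2$. Apply it to the coefficients of the relations $x_1\cdot(x_2m)=x_2\cdot(x_1m)$, for $m\in R^f_{d-1}$. One finds $x_2R^f_{d-1}=0$. This is impossible, since $R^f$ is Gorenstein with socle degree at least $2d-4\geq d$.

So $\dim(R/\fs)_d\leq\dim R^g_d$. For any extension of the family to $S\times T$ this inequality holds at all points $(s,t)$, by \ref{tensor}. At a general one \ref{stable} gives $\dim T\leq\dim(R/\fs)_d$.
\end{proof}

\section{Annihilators of Kodaira-Spencer classes}

By \ref{stable}, (b), a stable ideal with a small quotient forces $\Ann(v)$ to be large. The next lemma goes in the opposite direction. The evaluation at points in its proof is borrowed from Green's vanishing theorem for Koszul cohomology \cite{Gr1}.

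\begin{lemma}\label{koszul}
Let $0\neq v\in R_d$ and $1\leq j\leq d-3$. Let $0\neq W\subset P_j$ be a space of forms without a common factor, which annihilate $v$. Then $2j\geq d-2$, and for every integral curve $C\subset\BP^n$ of degree $\mu$
$$
\dim W|_C\leq\mu(2j+2-d)+2 .
$$
In particular, if $W|_L=H^0(\sO_L(j))$ for a line $L$, then $j=d-3$.
\end{lemma}

\begin{proof}
Let $(\wedge^\bullet\C^{n+1}\otimes P,\partial)$ be the Koszul resolution of $R$. On the modules $\wedge^pW^\vee\otimes\wedge^q\C^{n+1}\otimes P$ one has a second differential $\delta$, the wedge product with the tautological element of $W^\vee\otimes P_j$. It commutes with $\partial$.

Lift $v$ to $z_0\in P_d$. Since $Wz_0\subset J$, and since $\partial$ is exact in positive degrees, one can successively solve $\partial z_{q+1}=\delta z_q$ with
$$
z_q\in\wedge^qW^\vee\otimes\wedge^q\C^{n+1}\otimes P_{m_q},\qquad m_q=d-q(d-1-j).
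$$
Stop at the first $q$ with $\delta z_q=0$. Then $q\geq1$ and $z_q\neq0$. If $q=1$, then $wz_1(w')=w'z_1(w)$ for all $w,w'\in W$. As there is no common factor, $z_1(w)=w\theta$ for some $\theta\in\C^{n+1}\otimes P_1$. Then $z_0=\partial\theta\in J$, a contradiction. So $q\geq2$, and $0\leq m_q\leq m_2=2j+2-d$.

Let $z\in\wedge^qW^\vee\otimes P_{m_q}$ be a non-zero component of $z_q$. Replacing $C$ by a general translate does not decrease $r=\dim W|_C$, so we may assume that $z|_C\neq0$. Choose points $p_1,\ldots,p_r\in C$ for which the evaluations $e_i\in W^\vee$ are independent, extend these to a basis, and write $z=\sum z_Ie_I$. The equation $\delta z=0$ gives $e_i\wedge z(p_i)=0$, hence $z_I(p_i)=0$ for $i\notin I$. By B\'ezout's theorem
$$
r\leq\mu m_q+q\leq\mu m_2+2 .
$$
For $\mu=1$ and $r=j+1$ this says that $j\geq d-3$.
\end{proof}

\section{Gorenstein quotients and the length of the Griffiths-Yukawa coupling}\label{gorenstein}

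For an ideal $\fa\subset P$ let $h$ be the Hilbert function of $P/\fa$, and let $\bar h$ be the one of $P/(\fa,\ell)$, for a general linear form $\ell$. We need the following special cases of the theorems of Green, Macaulay and Gotzmann (\cite{Gr2}, \cite{Go}, and \cite{Gr4}, Section 3).
\begin{enumerate}
\item[(G)] If $0\leq\mu<k$ and $h(k)<(\mu+1)(k+1-\frac\mu2)$, then $\bar h(k)\leq\mu$.
\item[(M)] If $h(k)\leq k$, then $h(k+1)\leq h(k)$. In case of equality the ideal generated by $\fa_{\leq k}$ is $k$-regular, and its quotient has dimension $h(k)$ in all degrees $\geq k$.
\end{enumerate}
We will also use a standard lifting argument (compare \cite{BS} and \cite{BGM}).

\begin{lemma}\label{lift}
Let $\fq$ be generated in degrees $\leq k$, and let $\psi$ be a form of degree $e>0$ which acts injectively on $(P/\fq)_{\leq k}$. If ${\rm Tor}_2^{P/\psi}(P/(\fq,\psi),\C)$ vanishes in degrees $>k+e$, then $\psi$ is not a zero divisor on $P/\fq$.
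\end{lemma}

\begin{proof}
The relations modulo $\psi$ between generators $q_i$ of $\fq$ are generated in degrees $\leq k+e$. Sending a relation $\sum a_iq_i=\psi b$ to $b$ maps them onto $(\fq:\psi)/\fq$. So this module is generated in degrees $\leq k$, where it is zero.
\end{proof}

In the next three lemmas $G=P/\fp$ is a Gorenstein quotient of $R$ with socle degree $c$, and $h$ and $\bar h$ refer to $\fp$. We put
$$
j=c-d+1\quad\mbox{and}\quad j'=\min\{j,d-1\}.
$$
The kernel of a form $\psi$ on $G_i$ is dual to $(G/\psi G)_{c-i}$.

\begin{lemma}\label{factor}
For every form $\psi$ of positive degree, and for $1\leq k\leq j'$, one has $(G/\psi G)_k\neq0$.
\end{lemma}

\begin{proof}
Assume the contrary. Then $\psi$ is injective on $G_i$ for $i\leq c-k$, hence for $i\leq d-1$. Let $\fq$ be generated by $\fp_{\leq k}$, and let $e=\deg\psi$. The ring $P/(\fq,\psi)$ vanishes in degrees $\geq k$. The second term in the minimal resolution of $\C$ over $P/\psi$ is generated in degrees $\leq\max\{2,e\}$. So \ref{lift} applies, and $\dim P/\fq=1$.

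For $k<i\leq d-1$ an element of $\fp_i$ is congruent modulo $\fq$ to some $\psi b$, and $b\in\fp$ by injectivity. By induction $\fp_i=\fq_i$ for $i\leq d-1$. Then $J\subset\fq$, a contradiction.
\end{proof}

\begin{lemma}\label{curve}
Assume that $\bar h(k_1)\leq\mu_0\leq k_1\leq d-1$.
\begin{enumerate}
\item[(a)] $\bar h$ is non-increasing from $k_1$ on, and $\ell$ is injective on $G_i$ for $i\leq j-\mu_0$.
\item[(b)] If $k_1\leq k\leq j-\mu_0$ and $\bar h(k)=\bar h(k+1)=\mu>0$, then $\fp_{\leq k}$ generates the saturated ideal $\fq$ of a one-dimensional subscheme of $\BP^n$. This ideal is $k$-regular, and $\dim(P/\fq)_i=h(k)+\mu(i-k)$ for $i\geq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows from (M). Since $J$ has no zeros, (M) also shows that $\bar h$ decreases strictly from degree $d-1$ on, until it is zero. So $\bar h(c-i)=0$ for $i\leq j-\mu_0$, which proves (a). Part (b) follows from (M), applied modulo $\ell$, and from \ref{lift} for $\psi=\ell$.
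\end{proof}

\begin{lemma}\label{growth}
If $h(1)\geq3$, then $h(k)\geq2k+1$ for $0\leq k<j'$.
\end{lemma}

\begin{proof}
Assume that $k\geq 2$ and $h(k)\leq2k$. By (G), (M) and \ref{factor} one has $\bar h(k)=\bar h(k+1)=1$. By \ref{curve} the forms in $\fp_k$ vanish on a line $L$. Choose a linear form $x\notin\fp$ vanishing on $L$. Then $\dim(G/xG)_k\geq k+1$. The ring $G/\Ann(x)$ is Gorenstein with socle degree $c-1$. By \ref{factor}, and by (G) for $\mu=0$, it has dimension at least $k$ in degree $k-1$. Hence $\dim(xG)_k\geq k$ and $h(k)\geq2k+1$.
\end{proof}

Let now $(K,K')$ be a split pair and $\fa$ a proper stable ideal. Let $c$ be the largest degree in which $R/\fa$ is non-zero, so $c\geq d$ by \ref{stable}. A non-zero functional $\phi$ on $(R/\fa)_c$ defines the Gorenstein quotient
$$
G_\phi=P/\fp,\qquad\fp_i=\{r\in P_i;\ \phi(rP_{c-i})=0\},
$$
of $R/\fa$, with socle degree $c$.

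\begin{corollary}\label{width}
For $0\neq v\in K'$ the space $W=\Ann(v)_j$ maps onto $(G_\phi)_j$. If $j\leq d-3$, it has no common factor. In any case $j\geq\frac d2-1$.
\end{corollary}

\begin{proof}
Since $vR_j\subset R_{c+1}\subset\fa$, the first statement follows from \ref{stable}, (b). The second one follows from \ref{factor}, and the last one from \ref{koszul}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Let the family be the restriction of a product family to $S\times\{t_0\}$. For general $s$ some product of $\varsigma$ elements of $T_sS$ acts non-trivially on $R(s,t_0)$. By \ref{tensor} it defines a non-zero element $w\in R(s,t)$ for general $t$. The ideal $\Ann(w)$ is stable, and $R/\Ann(w)$ has socle degree $c=\sigma-\varsigma d$. By \ref{width}
$$
(n+1)(d-2)-\varsigma d\geq\tfrac{3}{2}d-2,
$$
which is the inequality claimed.
\end{proof}

\section{Syzygies of large subspaces}\label{large}

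From now on $n\geq4$. We put
$$
\lambda=\frac{d+n+1}{n}>2\quad\mbox{and}\quad\tau=1-\frac1\lambda=\frac{d+1}{d+n+1},
$$
and we consider two ranges, where $\lambda_0$ is a sufficiently large absolute constant:
$$
{\rm (I)}\quad n\geq64\ \mbox{ and }\ d\leq\tfrac14n^{3/2},\qquad\qquad{\rm (II)}\quad\lambda\geq\lambda_0 .
$$
Only finitely many pairs $(d,n)$ lie in neither of them. So it is sufficient to prove Theorem \ref{main} in these ranges.

Let $(K,K')$ be a split pair with $\dim K=\kappa$. We apply the construction preceding \ref{width} to $\fa=\fs$.

\begin{proposition}\label{line}
Assume {\rm (I)} or {\rm (II)}, and $\kappa\geq0.99\,N_{n-1}(d)$. Then for every $\phi$ there are independent linear forms $x_1,\ldots,x_{n-1}$ with $G_\phi=R/(x_1,\ldots,x_{n-1})$, and $G_\phi$ is a complete intersection of two binary forms of degree $d-1$.
\end{proposition}

We will count dimensions in the ideal $\tilde I\subset P$ generated by a lift of a basis of $K$. If an ideal $\fa\subset P$ contains $\fs$ in degree $i$, then by definition of $\fs$
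\begin{equation}\label{free}
(\tilde I/\fa\tilde I)_{d+i}=K\otimes(P/\fa)_i .
\end{equation}
For $a\leq n+1$ one has the elementary estimates
\begin{equation}\label{binom}
N_{n-1}(d)\geq\frac{n-1}{n\lambda^2}\,N_{n+1}(d)\quad\mbox{and}\quad N_a(d+i)\leq\tau^{-i}N_a(d).
\end{equation}
Finally, if $V$ is spanned by $a\geq1$ of the coordinates, and if $E\subset P_m$ is any subspace, then
\begin{equation}\label{sperner}
\dim VE\geq\frac{m+a}{m+1}\dim E .
\end{equation}
This is Sperner's double counting. Passing to initial terms, one may assume that $E$ is spanned by monomials $x^\alpha y^\beta$, where $V=\langle x_1,\ldots,x_a\rangle$. Give the weight $\alpha_i+1$ to the pair $(x^\alpha y^\beta,x_ix^\alpha y^\beta)$. For fixed $\beta$ each monomial in $E$ has total weight $|\alpha|+a$, and each one in $VE$ has total weight at most $|\alpha|+1$. As $|\alpha|\leq m$, one obtains (\ref{sperner}).

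Let us write $G=G_\phi=P/\fp$, and let $W$ be as in \ref{width}, for some $v$.

\begin{claim}\label{binary}
Proposition \ref{line} holds if $h(1)\leq2$.
\end{claim}

\begin{proof}
$G$ is a Gorenstein quotient of the coordinate ring of a line $L$, hence a complete intersection of degrees $m_1\leq m_2$. Since $J$ has no zeros, $m_2\leq d-1$. So $j=m_1+m_2-1-d\leq m_1-2\leq d-3$, and $W|_L=G_j=H^0(\sO_L(j))$. By \ref{koszul} $j=d-3$. Thus $m_1=m_2=d-1$, and the two equations span $J_{d-1}|_L$.
\end{proof}

\begin{proof}[Proof of \ref{line} in the range {\rm (I)}]
Here $\lambda^2\leq n/7$, and (\ref{binom}) gives $\kappa\geq0.97\lambda^{-2}N_{n+1}(d)$. Assume that $b=h(1)\geq3$. By (\ref{free}) one has $b\kappa\leq N_{n+1}(d+1)$, hence $b<n$. So $V=\fp_1$ has dimension $a=n+1-b\geq1$.

Put $\rho_i=\dim\tilde I_{d+i}/N_{n+1}(d+i)\leq1$. Since $V\tilde I\subset\fp\tilde I$, one obtains from (\ref{free}), (\ref{binom}) and (\ref{sperner}) that
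$$
\rho_{i}\geq\Big(1-\frac{b}{d+n+i}\Big)\rho_{i-1}+\frac{\kappa\, h(i)}{N_{n+1}(d+i)}
\geq\rho_{i-1}-\frac{b}{n\lambda}+\frac{0.97}{\lambda^2}h(i)\tau^i .
$$
Adding up, one finds
\begin{equation}\label{sum}
\frac{0.97}{\lambda^2}\sum_{0\leq i\leq3\lambda}h(i)\tau^i\leq1+\frac{3b}{n}.
\end{equation}
Since $3\lambda<\frac d2-1\leq j'$, Lemma \ref{growth} gives $h(i)\geq2i+1$ in this sum. For $k=[3\lambda]+1$ one has
$$
\frac1{\lambda^2}\sum_{i<k}(2i+1)\tau^i=2-\frac1\lambda-\tau^k\Big(\frac{2k}\lambda+2-\frac1\lambda\Big)
\geq2-\frac1\lambda-8\tau^{3\lambda}\geq1.26 .
$$
For the last step use $\tau^\lambda\leq8/27$ if $\lambda\leq3$, and $\tau^\lambda\leq e^{-1}$ otherwise. So the left hand side of (\ref{sum}) is at least
$$
0.97\cdot1.26+0.97\,\frac{\tau}{\lambda^2}\,(b-3)\geq1.22+\frac{3(b-3)}{n}.
$$
This contradicts (\ref{sum}), since $9/n<0.15$.
\end{proof}

In the range (II) the symbols $O$ and $o$ refer to $\lambda\to\infty$, and they are uniform in $n\geq4$. Note that $d\geq4\lambda-5$.

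\begin{lemma}\label{thin}
Assume {\rm (II)} and $\kappa\geq0.49\,N_{n-1}(d)$. Let $\fa\supset\fs$ be a proper ideal of $P$, and let $e$ be the least degree of a non-zero form $\psi\in\fa$. Then $e=O(\lambda^{1/2})$, and $\dim(P/\fa)_{k_1}=O(e\lambda)$ for some $k_1$ with $\lambda/2\leq k_1\leq\lambda$.
\end{lemma}

\begin{proof}
Since $\tau^\lambda\geq\frac14$, (\ref{binom}) shows that $\dim\tilde I_{d+i}=O(\lambda^2\kappa)$ for $i\leq\lambda$. By (\ref{free}) then $\dim(P/\fa)_i=O(\lambda^2)$. For $i<e$ this dimension is at least $\binom{i+4}{4}$, hence $e=O(\lambda^{1/2})$. The multiplication with $\psi$ gives
$$
\dim\tilde I_{d+i}\geq\dim\tilde I_{d+i-e}+\kappa\dim(P/\fa)_i .
$$
So $\sum_{i\leq\lambda}\dim(P/\fa)_i=O(e\lambda^2)$, and one finds $k_1$.
\end{proof}

\begin{proof}[Proof of \ref{line} in the range {\rm (II)}]
We first show that $G$ agrees with the coordinate ring of a curve, nearly up to degree $d$.

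\begin{claim}\label{Y}
There is some $k\leq j'$ with $k=d-o(d)$, such that $\fp_{\leq k}$ generates the $k$-regular saturated ideal $\fq$ of a one-dimensional scheme $Y$, of degree at most $\mu_0=O(\lambda^{1/3})$.
\end{claim}

\begin{proof}
Apply \ref{thin} to $\fp$. By (G) one has $\bar h(k_1)\leq\mu_0$ for an integer $\mu_0=O(e)$. Since $j\geq\frac d2-1$, Lemma \ref{curve}, (a), shows that $h$ is non-decreasing up to $k_1$. Hence
$$
\binom{e+3}{4}\leq h(e-1)\leq h(k_1)=O(e\lambda),
$$
and $\mu_0=O(\lambda^{1/3})$. Between $k_1$ and $j'$ the function $\bar h$ is non-increasing, and it is positive by \ref{factor}. So $\bar h(k)=\bar h(k+1)$ for some $k$ with $j'-2\mu_0\leq k\leq j'-\mu_0$, and \ref{curve}, (b), gives $Y$.

It remains to bound $d-j$, in case that $j\leq d-3$. For $k\leq i<j$ the kernel of $\ell$ on $G_i$ has dimension $\bar h(c-i)\leq\mu_0$. Hence $h(j)\geq h(k)-2\mu_0^2$, and $\dim\fp_j/\fq_j\leq4\mu_0^2$. Let $C\subset Y$ be an integral curve, of degree $\mu$. A general hyperplane section of $C$ imposes at least $\min\{\mu,i+1\}$ conditions in degree $i$, so $\dim P_j|_C\geq\mu j-\mu^2$. Since $W+\fp_j=P_j$, Lemma \ref{koszul} gives
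$$
\mu j-5\mu_0^2\leq\dim W|_C\leq\mu(2j+2-d)+2 .
$$
Therefore $d-j\leq5\mu_0^2+4=o(d)$.
\end{proof}

\begin{claim}\label{degree}
If a one-dimensional subscheme $Y'\subset Y$ of degree $\mu$ lies on a hypersurface $\psi=0$ of degree $e$, then $\mu<2e$.
\end{claim}

\begin{proof}
Choose coordinates $x_1,\ldots,x_{n-1},y_1,y_2$ such that $y_1$ and $y_2$ have no common zero on $Y'$, and let $\fa$ be the ideal of $Y'$. The algebra $(P/\fa)\otimes_{\C[y]}\C(y)$ has dimension $\mu$, and it is generated by the $x_i$. So it has a basis of monomials in $x$ of degree $<\mu$.

Put $d'=d+\mu_0$, and let $E_i$ be the space of forms in $\tilde I_{d+i}$ of degree at most $d'$ in $x$. For $0\leq i\leq k$ the map $E_i\to K\otimes(P/\fa)_i$, given by (\ref{free}), has rank at least $\kappa\mu(i-\mu_0)$. Its kernel contains $\psi E'$, where $E'\subset E_{i-e}$ consists of the forms of degree at most $d'-e$ in $x$. Counting monomials, one sees that $E'$ has codimension at most $e\,i\,N_{n-1}(d')$. Thus
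$$
\dim E_i\geq\dim E_{i-e}+\kappa\mu(i-\mu_0)-e\,i\,N_{n-1}(d').
$$
On the other hand, for $i\leq k$
$$
\dim E_i\leq\sum_{a\leq d'}(d'-a+1+k)N_{n-1}(a)=N_{n+1}(d')+kN_n(d').
$$
Add the first inequalities for $i=0,\ldots,k$, and divide by $\frac12ek^2N_{n-1}(d')$. By (\ref{binom}) one has $N_{n-1}(d')=(1+o(1))N_{n-1}(d)$, and one obtains
$$
(0.99-o(1))\frac\mu e\leq1+\frac{2(d'+n-1)}{(n-1)k}+\frac{2(d'+n-1)(d'+n)}{(n-1)nk^2}+o(1).
$$
For $n\geq4$ the right hand side is at most $\frac{11}6+o(1)$. Since $\frac{11}6<1.98$, the claim follows.
\end{proof}

\begin{claim}\label{h1}
$Y$ contains a line $L$, and $H^1(\sO_Y(m))\to H^1(\sO_L(m))$ is bijective for $m\geq-2$.
\end{claim}

\begin{proof}
An integral curve of degree $\mu\geq2$ lies on a hypersurface of degree $e=[\mu/2]$, because $\binom{e+4}{4}>(2e+1)e+1$. Two lines lie in a hyperplane. So by \ref{degree} the support of $Y$ consists of one line $L$ and finitely many points.

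Let $\sI\subset\sO_Y$ be the ideal of $L$, and $\sN=\sI/\sI^2$. By \ref{degree} each hyperplane containing $L$ meets $Y$ in a scheme of degree one. So each non-zero linear form vanishing on $L$ generates $\sI$ at the generic point of $L$. Therefore either $\sN$ is torsion, or it has rank one and $\sN(1)$ has $n-1\geq3$ independent sections modulo torsion. In the second case $\sN$ has positive degree modulo torsion. In both cases $H^1((\sI^i/\sI^{i+1})(m))=0$ for $i\geq1$ and $m\geq-2$. As a high power of $\sI$ has finite support, $H^1(\sI(m))=0$.
\end{proof}

Choose $F_1,F_2\in J_{d-1}$ without a common zero on $Y$. The Koszul sequence
$$
0\to\sO_Y(m-2d+2)\to\sO_Y(m-d+1)^{\oplus2}\to\sO_Y(m)\to0
$$
has a connecting map $\partial:H^0(\sO_Y(m))\to H^1(\sO_Y(m-2d+2))$. By regularity $(P/\fq)_m=H^0(\sO_Y(m))$ for $m\geq k$, in particular for $m=j$, $d-1$ and $c$. Since $\phi$ vanishes on $\fq$, and on the multiples of $F_1$ and $F_2$, one can write $\phi=\eta\circ\partial$ for a non-zero functional $\eta$ on $H^1(\sO_Y(c-2d+2))$.

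Assume that $c<2d-4$, hence $j\leq d-4$. By \ref{h1} one has $H^1(\sO_Y)=0$, so $\partial$ is surjective for $m=d-1$. For $r\in\fp_j$ the functional $\eta$ therefore vanishes on $r\cdot H^1(\sO_Y(1-d))$. If $r|_L\neq0$, the multiplication with $r$ on $\sO_Y$ has a cokernel of finite length, and it is surjective on $H^1$. This would give $\eta=0$. So $\fp_j$ vanishes on $L$, and $W|_L=H^0(\sO_L(j))$, contradicting \ref{koszul}.

Thus $c\geq2d-4$. By \ref{h1} the functional $\phi$ factors through the restriction to $L$. Then $h(1)\leq2$, and \ref{binary} applies.
\end{proof}

\section{Matrix factorizations and products of maximal dimension}\label{matrix}

The estimates in Section \ref{large} were approximate. The next statement is exact, and it holds for all $d>n\geq4$.

\begin{proposition}\label{exact}
Let $K\subset R_d$ be a subspace of dimension $\kappa$. Assume that $\fs\subset(x)=(x_1,\ldots,x_{n-1})$ for independent linear forms $x_i$, and that $G=R/(x)$ is a complete intersection of two binary forms of degree $d-1$. Then $\kappa\leq D$. If $\kappa=D$, there are coordinates $x,y_1,y_2$ with $F=f(x)+g(y)$ and $K=R^f_d$.
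\end{proposition}

\begin{proof}
Choose a basis $F_1,F_2,H_1,\ldots,H_{n-1}$ of $J_{d-1}$ with $H_i\in(x)$. We write $A=\C[x]$ and $I=KR$. The assumption on $\fs$ says that
\begin{equation}\label{modx}
I/(x)I=K\otimes G .
\end{equation}

There are commuting $r\times r$ matrices $M_1,M_2$ of linear forms with $M_i^{d-1}=F_i\cdot{\rm id}$ (\cite{BH}, \cite{HUB}). Let us recall the construction. Write $F_1=\sum_{a=1}^m\ell_a^{d-1}$, and let $\zeta$ be a primitive $(d-1)$-th root of unity. The regular representation of a twisted group algebra of $(\Z/(d-1))^m$ provides matrices $\gamma_a$ with $\gamma_a^{d-1}=1$ and $\gamma_a\gamma_b=\zeta\gamma_b\gamma_a$ for $a<b$. By the quantum binomial formula $(\sum\ell_a\gamma_a)^{d-1}=F_1$. One does the same for $F_2$, and lets the two matrices act on different factors of a tensor product. Commuting linear forms with non-commutative coefficients also occur in \cite{OAI}, whose results are not needed here.

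The sequence $x,F_1,F_2$ is regular on $P^r$, hence so is $x,M_1,M_2$. Thus $P^r$ is free over $A[M_1,M_2]$, and a comparison of Hilbert series shows that $P^r=A[M_1,M_2]\otimes\C^r$. In the same way $H_1,\ldots,H_{n-1},M_1,M_2$ is regular on $P^r$. Put
$$
B=\C[M_1,M_2]/(M_1^{d-1},M_2^{d-1}),\quad\Theta=(M_1M_2)^{d-2},\quad U=R^r/(M_1,M_2)R^r .
$$
Then $G^r=B\otimes\C^r$, and $R^r$ is free over $B$. The element $\Theta$ maps $U$ isomorphically onto the $B$-socle of $R^r$. The Koszul complex of the $H_i$ on $P^r/(M_1,M_2)P^r\simeq A^r$ is a minimal free resolution of $U$ over $A$. Therefore $U$ is generated over $A$ in degree $0$, with relations in degree $d-1$, one has $\dim U_d=rD$, and
\begin{equation}\label{socle}
\mbox{the $A$-socle of $U$ lies in degree }(n-1)(d-2)>2d-3 .
\end{equation}
Since $\Theta:\C^r\to G^r$ is injective, (\ref{modx}) implies for $\epsilon\in K\otimes\C^r\subset R^r$ that
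\begin{equation}\label{key}
\Theta\epsilon\in(x)I^{\oplus r}\quad\mbox{only if}\quad\epsilon=0 .
\end{equation}
In particular $K\otimes\C^r\to U_d$ is injective, and $\kappa\leq D$.

Assume from now on that $\kappa=D$, so $K\otimes\C^r\simeq U_d$. Let $E=AK\subset R$.

\begin{claim}\label{induced}
The surjections $E^{\oplus r}\to U_{\geq d}$ and $E\otimes_AP/(F_1,F_2)\to I$ are isomorphisms.
\end{claim}

\begin{proof}
Suppose that $\Theta\xi\in I^{\oplus r}$ for some non-zero $\xi\in U_m$ with $m<d$. By (\ref{socle}) there is an $a\in A_{d-m}$ with $a\xi\neq0$. Let $\epsilon\in K\otimes\C^r$ represent $a\xi$. Then $\Theta\epsilon=a\Theta\xi$ lies in $(x)I^{\oplus r}$, contradicting (\ref{key}).

So the $B$-socle of $I^{\oplus r}$ is $\Theta U_{\geq d}$. Lifts to $I^{\oplus r}$ of a basis of $U_{\geq d}$ generate a free $B$-module which contains this socle. As $B$ is self-injective, this module is a direct factor, hence equal to $I^{\oplus r}$. Writing $\chi$ for Hilbert series, one finds
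\begin{equation}\label{series}
r\,\chi(I)=\chi(G)\,\chi(U_{\geq d}).
\end{equation}
By (\ref{modx}) one has $\dim E_{d+1}=\dim I_{d+1}-2D$, and (\ref{series}) shows that $E^{\oplus r}\to U_{\geq d}$ is bijective in degree $d+1$. The module $U_{\geq d}$ is the quotient of $(A_{\geq d})^{\oplus r}$ by a submodule generated in degree $d$. So its minimal relations have degree $d+1$, and the first map is an isomorphism.

The ring $P/(F_1,F_2)$ is free over $A$, with a basis of monomials $m_b(y)$ lifting a basis of $G$. So by (\ref{series}) both sides of the second map have the same Hilbert series.
\end{proof}

Write $H_i\equiv\sum a_{ib}(x)m_b(y)$ modulo $F_1$ and $F_2$. Since $H_i$ annihilates $I$, Claim \ref{induced} shows that each $a_{ib}$ annihilates $E$, hence $U_{\geq d}$. If $m_b\neq1$, then $\deg a_{ib}\leq d-2$. If such an $a_{ib}$ were non-zero, $a_{ib}U$ would be a non-zero submodule of $U$, concentrated in degrees $\leq2d-3$. This is excluded by (\ref{socle}). So $H_i\in A+\langle F_1,F_2\rangle$. Since $H_i\in(x)$, and since $F_1$ and $F_2$ are independent modulo $(x)$, one obtains $H_i\in A$.

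The $H_i$ are the derivatives of $F$ along an $(n-1)$-dimensional subspace $Z_1\subset\C^{n+1}$. Let $Z_2$ be the plane $x=0$. Then $\partial_p\partial_qF=0$ for $p\in Z_1$ and $q\in Z_2$. A non-zero $p\in Z_1\cap Z_2$ would satisfy $\partial_p^2F=0$, and it would be a singular point of the hypersurface. So $\C^{n+1}=Z_1\oplus Z_2$. Choosing new coordinates $y_1,y_2$ which vanish on $Z_1$, one has $F=f(x)+g(y)$ and $R=R^f\otimes R^g$.

An element of $K\cap(y)$ is annihilated by the socle of $R^g$, which does not lie in $(x)$. So $K\cap(y)=0$, and the projection $E\to R^f_{\geq d}$ is surjective. By \ref{induced} both sides have the same Hilbert series. Its inverse is an $R^f$-linear map $R^f_{\geq d}\to R^f\otimes R^g$ of degree zero. As $R^f$ is self-injective, there is no non-zero homomorphism $R^f_{\geq d}\to R^f$ of negative degree. Hence $K=R^f_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
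We may assume (I) or (II). In both ranges $D\geq0.995\,N_{n-1}(d)$. Consider the split pair $K=T_sS$, $K'=T_tT$ at a general point.

If $\dim S\geq D$, Propositions \ref{line} and \ref{exact} apply. One obtains (a), together with coordinates in which $F=f+g$ and $K=R^f_d$. For fixed general $t$ such coordinates form a constructible set dominating $S$. After a generically finite base change, the family over an open part of $S\times\{t\}$ has the equation $f_s(x)+g_s(y)$, with $K=R^{f_s}_d$. So the Kodaira-Spencer map of $g_s$ is zero, and the one of $f_s$ is surjective. This proves (c).

For (b) we may assume that $\dim S\geq\dim T$ and $\dim S+\dim T\geq D$. Then $\kappa\geq0.49\,N_{n-1}(d)$. We first verify that
\begin{equation}\label{small}
\dim T\leq\dim(R/\fs)_d\leq0.005\,N_{n-1}(d).
\end{equation}
By (\ref{free}) and (\ref{binom}) the middle term is at most $N_{n+1}(2d)/\kappa\leq3\cdot2^n\lambda^2$. This is sufficient in the range (I), where $N_{n-1}(d)\geq4^{n-2}/(2n)$. It is also sufficient in the range (II) for $n\geq5$, since $N_{n-1}(d)\geq\lambda^{n-2}$. For $n=4$ Lemma \ref{thin} gives some $k_1\geq d/8$ with $\dim(R/\fs)_{k_1}=O(d^{3/2})$. By (\ref{sperner}), for $a=5$, the quotient $\dim(R/\fs)_i/N_5(i)$ is non-increasing in $i$. So $\dim(R/\fs)_d=O(d^{3/2})=o(N_3(d))$.

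By (\ref{small}) one has $\kappa\geq0.99\,N_{n-1}(d)$, and \ref{line} applies. Each non-zero functional $\phi$ on the top degree part $(R/\fs)_{2d-4}$ belongs to a line, which determines it up to a scalar. Suppose that $\phi_1$ and $\phi_2$ are independent. Then $\phi_1$, $\phi_2$ and $\phi_1+\phi_2$ belong to three different lines $L_1,L_2,L_3$. Choose linear forms $x'$ and $x''$, vanishing on $L_2$ and $L_3$ respectively, but not on $L_1$. Their product is zero in $G_{\phi_2}$ and in $G_{\phi_1+\phi_2}$, hence in $G_{\phi_1}$. This is impossible, as $d-1>2$.

So $\fs_{2d-4}=(x)_{2d-4}$, for the ideal $(x)\subset R$ of a line $L$. Suppose that $0\neq v\in K'\cap(x)$. Then $vR_{d-4}\subset\fs$, and by \ref{stable}, (b), the space $\Ann(v)_{d-4}$ restricts onto $H^0(\sO_L(d-4))$. This contradicts \ref{koszul}. Hence $\dim T\leq\dim(R/(x))_d=d-3$, and (b) follows from (a).
\end{proof}

\end{document}
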